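\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand\NN{\mathbb{N}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\R{\mathcal{R}}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm{d}}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\Var{Var}
\allowdisplaybreaks

\title{Sharp Convergence Rates for Unequal Crossover Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the unequal crossover dynamics of Shpak and Atteson
approaches equilibrium, for all penalty factors $q\in[0,1]$ and all mean copy
numbers $m$, in discrete and in continuous time. The spectral gap $\gamma$ is
comparable, up to absolute constants, to $\sqrt q+\dist(m,\NN)$, and we find its
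asymptotics where it is small. If $\gamma>0$, convergence is exponential exactly
when the initial distribution has a finite moment of some order $r>1$. For
$r\le2$, the optimal rate under this condition is $\min\{\gamma,(r-1)/(r+1)\}$.
We also find the subexponential rates for heavier tails, and a $12/t$ law where
the gap closes. For $0<q<1$, the equilibrium frequency of $n$ copies is
$q^{\,n\log^*n+O(n)}$, with $\log^*$ the iterated logarithm.
\end{abstract}

\section{Introduction}

Two homologous chromosomes that carry arrays of a repeated unit can pair out of
register. A crossover then transfers units from one array to the other. Such
\emph{unequal crossover} (UC) leaves the mean copy number of a population
unchanged, but reshapes the distribution around it. Whether an observed
distribution can be taken for an equilibrium depends on the speed of this
process.

We study the model of Shpak and Atteson \cite{SA}, as formulated by Redner and
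Baake \cite{RB}. Two sequences with $k,\ell\in\NN_0$ units produce a sequence
with a random number $X_{k\ell}$ of units, where
\begin{equation}\label{eq:model}
 \PP(X_{k\ell}=i)\ \propto\ (1+\min\{k,\ell,i,k+\ell-i\})\,
 q^{\dist(i,\,[k\wedge\ell,\,k\vee\ell])},\qquad 0\le i\le k+\ell .
\end{equation}
The parameter $q\in[0,1]$ penalizes overhangs in the alignment, and $0^0=1$. An
infinite population is a probability vector $p$ on $\NN_0$. With the recombinator
$\R(p)_i=\sum_{k,\ell}p_kp_\ell\,\PP(X_{k\ell}=i)$, it evolves by
\begin{equation}\label{eq:dyn}
 p(t+1)=\R(p(t))\qquad\text{or}\qquad \dot p(t)=\R(p(t))-p(t).
\end{equation}
Since $X_{k\ell}$ is symmetric about $(k+\ell)/2$, the mean $m$ is conserved.
Since $X_{k\ell}\le k+\ell$, finite higher moments stay bounded on bounded time
intervals. We leave out the trivial case $m=0$.

It was conjectured in \cite{SA} that, under mild conditions, $p(t)$ tends to a
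fixed point that depends on $q$ and $m$ only. Redner and Baake proved the
following, of which we shall make use.
\begin{itemize}
\item[(A)] For $q=0$, the fixed point is the distribution with mean $m$ on
 $\{\lfloor m\rfloor,\lceil m\rceil\}$. It attracts, in $\ell^1$, every initial
 condition with mean $m$ and a finite moment of order $r>1$ \cite[Thm.~2]{RB}.
\item[(B)] For $q=1$, the fixed point has entries
 $\bigl(\frac2{m+2}\bigr)^2(k+1)\bigl(\frac m{m+2}\bigr)^k$. It attracts every
 exponentially decaying initial condition with mean $m$ \cite[Thm.~3]{RB}.
\item[(C)] For all $q$ and $m$, there is an exponentially decaying fixed point
 with mean $m$, which is strictly positive if $q>0$. If $p(0)$ decays
 exponentially, then so does $p(t)$, uniformly in $t$
 \cite[Thm.~4 and Secs.~4--6]{RB}.
\end{itemize}
They obtained a rate only for $q=1$, through a contraction of moment sequences,
and expected the contraction to persist for $q$ near $1$. They also mention an
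approach of Hofbauer to a weaker form of convergence for $0<q<1$. The later
survey \cite{B} still leaves uniqueness open in that range.

We address three questions.
\begin{enumerate}
\item How does the speed of convergence depend on $q$ and $m$?
\item How does it depend on the initial distribution?
\item How frequent are long arrays at equilibrium when $0<q<1$?
\end{enumerate}
With $\NN=\{1,2,\dots\}$, the relevant scales are
\[
 g=\sqrt q+\dist(m,\NN)\qquad\text{and}\qquad
 \sigma=\min\Bigl\{m+1,\frac1{1-q}\Bigr\}.
\]
In Section~\ref{sec:rep}, we show that the difference of the tail probabilities
of two solutions is transported by a Markov chain. Section~\ref{sec:global}
derives a global bound, with absolute constants and a rate of order $g$, that
needs only a finite mean. The conjectured convergence follows along the way.
Section~\ref{sec:gap} shows that $g$ is the true order of the spectral gap.
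Section~\ref{sec:rates} answers the second question by matching upper and lower
bounds, and treats the critical case $g=0$. In Section~\ref{sec:tail}, we prove
that the equilibria for $0<q<1$ decay faster than exponentially, though only by
an iterated logarithm in the exponent.

For kinetic equations with \emph{linear} random collision rules, exponential
bounds in terms of moments are known \cite{MT,BLM,BP}. This class contains the
continuous-state analogue of the case $q=1$, the immediate exchange model
\cite{Kat}, and the exponent $(r-1)/(r+1)$ below is the one suggested by that
theory. Those methods rely on the linear structure, which \eqref{eq:model} lacks
for $0<q<1$.

All results hold for both dynamics in \eqref{eq:dyn}. To state them together, let
$N_t=t$ in discrete time, let $N_t$ be Poisson with mean $t$ in continuous time,
and put
\[
 e_\kappa(t)=\EE(1-\kappa)^{N_t}=
 \begin{cases}(1-\kappa)^t&\text{in discrete time,}\\
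 e^{-\kappa t}&\text{in continuous time.}\end{cases}
\]
In Sections~\ref{sec:rep}--\ref{sec:gap}, the positive constants $c,C$ and those
implied by $O(\cdot)$ are absolute. They may change from line to line.

\section{Representation by tail probabilities}\label{sec:rep}

For a probability vector $p$, let $F(p)$ be the row vector with entries
$F_j(p)=\sum_{i>j}p_i$, $j\ge0$. These sum to the mean. The Wasserstein distance
is $W(p,p')=\|F(p)-F(p')\|_1$, and
\[
 \|p-p'\|_1\le2\,W(p,p').
\]

Given $k,\ell$, write $a=k\wedge\ell$, $D=|k-\ell|$ and $I=[a,a+D]$. Then
\eqref{eq:model} reads
\[
 \PP(X_{k\ell}=i)=\frac{\varphi_a(\dist(i,I))}{Z},\qquad
 \varphi_a(d)=\Bigl(1-\frac d{a+1}\Bigr)_+q^d ,
\]
where $Z=Z_{k\ell}=D+1+2A_a$ and $A_a=\sum_{d\ge1}\varphi_a(d)$. We have $A_0=0$
and
\begin{equation}\label{eq:alpha}
 \alpha_a:=A_{a+1}-A_a=\sum_{d=1}^{a+1}\frac{d\,q^d}{(a+1)(a+2)}
 \in\Bigl[0,\frac q2\Bigr],
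 \quad\text{so}\quad 1+2A_{k\vee\ell}\le Z\le 1+k\vee\ell .
\end{equation}
Define matrices, indexed by $k,j\in\NN_0$, by
\[
 K_\ell(k,j)=2\bigl(\PP(X_{k+1,\ell}>j)-\PP(X_{k\ell}>j)\bigr),
\]
and put $K_\mu=\sum_\ell\mu_\ell K_\ell$ for a probability vector $\mu$.

\begin{lemma}\label{lem:K}
Each $K_\ell$ is a stochastic matrix, and $K_\ell(k,j)\le2\,\PP(X_{k\ell}=j)$.
Moreover,
\begin{equation}\label{eq:K}
 K_\ell(k,j)=\begin{cases}
 \dfrac{2(j+1-\ell+A_\ell)}{Z(Z+1)},&\ell\le j\le k,\\[3mm]
 \dfrac{2}{Z-1+2\alpha_k}\Bigl(\alpha_k+(1-2\alpha_k)\dfrac{\ell-j+A_k}{Z}\Bigr),
 &k\le j\le\ell,\ k<\ell .\end{cases}
\end{equation}
In particular,
\begin{equation}\label{eq:Klow}
 K_\ell(k,j)\ge\frac{(j+1-\ell)_+}{Z^2}\ \text{ for }j\le k,\qquad
 K_\ell(k,j)\ge\frac{(\ell-j)_+}{Z^2}\ \text{ for }j\ge k .
\end{equation}
\end{lemma}

\begin{proof}
By continuity, we may take $q>0$. Divide the unnormalized weight of $i$ for the
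pair $(k+1,\ell)$ by that for $(k,\ell)$. If $k\ge\ell$, the ratio is $1$ for
$i\le k$ and $\frac{\ell+2-d}{q(\ell+1-d)}$ for $i=k+d>k$. If $k<\ell$, it is
$q\frac{k+1}{k+2}$ for $i\le k$, then $1$ up to $i=\ell$, and
$\frac{(k+1)(k+2-d)}{(k+2)(k+1-d)}$ for $i=\ell+d>\ell$. In both cases it is
non-decreasing on $0\le i\le k+\ell+1$, with final value $\infty$. Hence
$X_{k+1,\ell}$ stochastically dominates $X_{k\ell}$, that is, $K_\ell\ge0$. The
means differ by $\frac12$, so the row sums are $1$. By the symmetry of both laws,
$X_{k+1,\ell}$ is in turn dominated by $X_{k\ell}+1$, which is the upper bound.

For $\ell\le j\le k$, the event $\{i\le j\}$ has weight $j+1-\ell+A_\ell$ for both
pairs, and the normalizations are $Z$ and $Z+1$. In the second case of
\eqref{eq:K}, the event $\{i>j\}$ has weights $\ell-j+A_k$ and
$\ell-j+A_k+\alpha_k$, and the normalizations are $Z$ and $Z-1+2\alpha_k$. This
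gives \eqref{eq:K}. For \eqref{eq:Klow}, use $Z+1\le2Z$, $Z-1+2\alpha_k\le Z$, and
$\alpha_k+(1-2\alpha_k)x\ge x/2$ for $x\in[0,1]$.
\end{proof}

\begin{proposition}\label{prop:lin}
For probability vectors $p,p'$ and $\mu=\frac12(p+p')$,
\[
 F(\R(p))-F(\R(p'))=\bigl(F(p)-F(p')\bigr)K_\mu .
\]
Both dynamics preserve the stochastic order, and the distance $W$ between two
solutions with finite means does not increase.
\end{proposition}

\begin{proof}
By symmetry in $k,\ell$, the $j$-th entry on the left is
$2\sum_{k,\ell}(p_k-p'_k)\mu_\ell\,\PP(X_{k\ell}>j)$. Summation by parts in $k$
gives the identity, and with it the claims in discrete time. In continuous time,
the order is preserved by the Picard iteration for
$p(t)=e^{-t}p(0)+\int_0^te^{\tau-t}\R(p(\tau))\dd\tau$. Also,
$h(t)=F(p(t))-F(p'(t))$ satisfies
\begin{equation}\label{eq:duh}
 h(t)=e^{-t}h(0)+\int_0^te^{\tau-t}\,h(\tau)K_{\mu(\tau)}\dd\tau ,
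\end{equation}
so Gronwall's inequality gives $\|h(t)\|_1\le\|h(0)\|_1$.
\end{proof}

The link between order preservation, conservation and $L^1$ non-expansion is a
general principle, see \cite{CT}. The same use of \eqref{eq:duh}, or induction in
discrete time, shows for the weighted $\ell^1$ seminorms below that
\begin{equation}\label{eq:gron}
 \|h(\tau)K_{\mu(\tau)}\|\le(1-\kappa)\|h(\tau)\|+B\ \text{ for all }\tau
 \quad\Longrightarrow\quad \|h(t)\|\le e_\kappa(t)\|h(0)\|+B/\kappa .
\end{equation}

We also need two moment estimates. Let $b_x=\min\{x,q/(1-q)\}$. This is
increasing, concave and $1$-Lipschitz in $x$, and $\sigma=1+b_m$.

\begin{lemma}\label{lem:mom}
For all $k,\ell$,
\begin{equation}\label{eq:drift}
 \sum_jK_\ell(k,j)\,|j-\ell|\le\tfrac56|k-\ell|+5(1+b_\ell).
\end{equation}
If $X,X'$ are independent with law $p$, mean $m$ and variance $v<\infty$, then
\begin{equation}\label{eq:var}
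 \Var\R(p)=\tfrac23v+\tfrac16\,\EE|X-X'|+\Delta,\qquad
 0\le\Delta\le2b_m\sqrt v+4b_m+8b_m^2 .
\end{equation}
Consequently,
\begin{equation}\label{eq:vart}
 \Var p(t)\le e^{-t/6}\Var p(0)+84\sigma^2 .
\end{equation}
\end{lemma}

\begin{proof}
The law $\varphi_a/(1+A_a)$ on $\NN_0$ lives on $[0,a]$. It is stochastically
dominated by the geometric law with ratio $q$, because $\varphi_a(d)/q^d$
decreases. Hence
\[
 A_a\le b_a,\qquad \frac1Z\sum_dd\,\varphi_a(d)\le b_a,\qquad
 \frac1Z\sum_dd^2\varphi_a(d)\le b_a+2b_a^2 .
\]
Use \eqref{eq:Klow} for $j\in I$, and the upper bound of Lemma~\ref{lem:K} for
$j\notin I$. The left side of \eqref{eq:drift} is then at most
\[
 D-\sum_{i=0}^D\frac{i(D-i)}{Z^2}+4b_a=D-\frac{D^3-D}{6Z^2}+4b_a .
\]
As $D^3/Z^2\ge D-2(Z-D)\ge D-2-4b_a$ and $D\le Z^2$, we get \eqref{eq:drift}.

The uniform law on the integers in $I$ has variance $D(D+2)/12$. The variance of
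$X_{k\ell}$ exceeds this by
\[
 \frac2Z\sum_{d\ge1}\varphi_a(d)\Bigl(\bigl(\tfrac D2+d\bigr)^2-\tfrac{D(D+2)}{12}\Bigr)
 \in\bigl[0,\ b_aD+4b_a+8b_a^2\bigr].
\]
Here $b_aD\le b_k|\ell-m|+b_\ell|k-m|$ and $b_a^2\le b_kb_\ell$. Since
$\EE b_X\le b_m$, the law of total variance gives \eqref{eq:var}. It follows that
$\Var\R(p)\le\frac23v+2\sigma\sqrt v+8\sigma^2\le\frac56v+14\sigma^2$, which
implies \eqref{eq:vart}.
\end{proof}

\section{Global convergence}\label{sec:global}

Let $\pi=\pi^{(q,m)}$ be a fixed point as in (C). By \eqref{eq:vart},
$\Var\pi\le84\sigma^2$. Throughout, $X_0$ denotes a random variable with law
$p(0)$.

\begin{theorem}\label{thm:global}
There are absolute constants $c,C>0$ such that, whenever $g>0$ and $p(0)$ has mean
$m<\infty$,
\begin{equation}\label{eq:global}
 W(p(t),\pi)\le2\,\EE\bigl(|X_0-m|-\sigma e^{t/24}\bigr)_++C\sigma e^{-cgt}
 \qquad\text{for all }t\ge0 .
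\end{equation}
Also for $g=0$, one has $W(p(t),\pi)\to0$. In particular, $\pi$ is the only fixed
point with mean $m$. If $p(0)$ has infinite mean, then $p_k(t)\to0$ for every $k$.
\end{theorem}

The proof rests on a lower bound for the overlap of the rows of $K_\pi$. To make
it uniform in the parameters, we first describe $\pi$ for small $g$.

\begin{lemma}\label{lem:small}
There is an absolute $g_0\in(0,\frac12)$ such that, for $0<g\le g_0$ and the
integer $n\ge1$ nearest to $m$,
\[
 \sum_{|k-n|\ge2}|k-n|\,\pi_k=O(q),\qquad
 \pi_{n-1}+\pi_{n+1}=\sqrt{(m-n)^2+\frac{12\,qn}{n+1}}+O(q).
\]
Moreover, $\pi_n\ge\frac12$ and $\pi_{n-1}\vee\pi_{n+1}\ge cg$.
\end{lemma}

\begin{proof}
Here $q\le g^2$, $b_m\le2q$ and $\Var\pi=O(1)$. For independent $X,X'$ with law
$\pi$, \eqref{eq:var} becomes
\[
 \EE\bigl[|X-X'|\,(|X-X'|-1)\bigr]=6\Delta=O(q).
\]
By Chebyshev's inequality, $\pi_{n'}\ge c$ for some $n'$. Hence
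$\sum_{|k-n'|\ge2}|k-n'|\pi_k=O(q)$. Also $xy=O(q)$, where $x=\pi_{n'+1}$ and
$y=\pi_{n'-1}$, with $\pi_{-1}=0$. Thus $x\wedge y=O(g)$ and $m-n'=x-y+O(q)$. As
$x\vee y\le1-c$ and $|m-n|\le g$, this forces $n'=n$ for small $g_0$, and then
$x,y=O(g)$.

To find $xy$, put $f(i)=(i-n)_+$ and
$J_{k\ell}=\EE f(X_{k\ell})-\frac12(f(k)+f(\ell))$. Let $J^0_{k\ell}$ be its value
at $q=0$. This vanishes unless $n$ lies strictly between $k$ and $\ell$, in which
case $|J^0_{k\ell}|\le D\le2|k-n||\ell-n|$. Further, $J^0_{n-1,n+1}=-\frac16$. So,
for any law $p$ with finite mean,
\begin{equation}\label{eq:J}
 \sum_{k,\ell}p_kp_\ell J^0_{k\ell}=-\tfrac13\,p_{n-1}p_{n+1}
 +O\Bigl(\sum_\ell|\ell-n|p_\ell\sum_{|k-n|\ge2}|k-n|p_k\Bigr).
\end{equation}
Next, $|J_{k\ell}-J^0_{k\ell}|\le\frac2Z\sum_{d\ge1}(D+d)q^d=O(q)$ and
$J_{nn}=\frac{qn}{n+1}+O(q^2)$. Stationarity means
$\sum\pi_k\pi_\ell J_{k\ell}=0$, whence $xy=\frac{3qn}{n+1}+O(qg)$. Therefore
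\[
 (x+y)^2=(x-y)^2+4xy=(m-n)^2+\frac{12\,qn}{n+1}+O(qg).
\]
The main term is at least $g^2/2$, and the remaining claims follow.
\end{proof}

\begin{lemma}\label{lem:minor}
For $g>0$, one has $\displaystyle\sum_j\ \min_{|k-m|\le600\sigma}K_\pi(k,j)\ge cg$.
\end{lemma}

\begin{proof}
Let $X$ have law $\pi$, and let $\Omega=\{|X-m|\le M\sigma\}$, with an absolute
$M\ge2$ chosen below. If $|k-m|\le600\sigma$ and $|\ell-m|\le M\sigma$, then
$Z\le D+1+2b_k\le CM\sigma$. By \eqref{eq:Klow},
\begin{equation}\label{eq:min}
 K_\pi(k,j)\ge\frac{c}{M^2\sigma^2}
 \min\bigl\{\EE[(j+1-X)_+;\Omega],\ \EE[(X-j)_+;\Omega]\bigr\}.
\end{equation}
For $j=0$, the second entry of the minimum can be dropped, since $k\ge0$.

If $m\le\frac12$, take $j=0$ and use $\pi_0\ge\frac12$, $\sigma\le2$ and $g\le2$.
If $g\le g_0$, then $\sigma\le2$, and $j=n$ or $j=n-1$ suffices by
Lemma~\ref{lem:small}.

Now let $m>\frac12$ and $g>g_0$. We claim that
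\[
 \nu:=\EE(X-m)_+=\EE(m-X)_+\ge c\sigma .
\]
If $q\le g_0^2/4$, this holds because $\sigma\le2$ and
$|X-m|\ge\dist(m,\NN)\ge g_0/2$. Let $q>g_0^2/4$. As $\sigma\le3m$, the
Paley--Zygmund inequality gives $\PP(X\ge m/2)\ge c$. For $k\ge m/2$ and any
$\ell$, \eqref{eq:alpha} gives
\[
 Z-1\ge2A_k\ge\sum_{d=1}^{\lceil k/2\rceil}q^d\ge c\sigma .
\]
No atom of $X_{k\ell}$ exceeds $1/Z$, so
$\EE|X_{k\ell}-m|\ge\int_0^\infty(1-\frac{2x+1}Z)_+\dd x=\frac{(Z-1)^2}{4Z}\ge c\sigma$.
The claim follows from $\pi=\R(\pi)$.

There are at least $\nu$ integers $j$ in $[m-1-\nu/2,\,m+\nu/2]$. For each, both
$\EE(j+1-X)_+$ and $\EE(X-j)_+$ are at least $\nu/2$; in particular $j\ge0$.
Restricting to $\Omega$ costs at most $C\sigma/M$, by the variance bound. Choose
$M$ so that this is at most $\nu/4$, and sum \eqref{eq:min} over these $j$.
\end{proof}

Let $\eta=cg\le1$ be the bound of Lemma~\ref{lem:minor}. Put $\beta=\eta/50$,
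$V(k)=|k-m|/\sigma$ and $\|h\|_V=\sum_k(1+\beta V(k))|h_k|$. The next argument is
that of Hairer and Mattingly \cite{HM} for Harris' theorem.

\begin{proposition}\label{prop:contr}
Let $g>0$, let $p$ have mean $m$ and variance at most $100\sigma^2$, and put
$\mu=\frac12(p+\pi)$. Then $\|hK_\mu\|_V\le(1-\eta/28)\|h\|_V$ for every real
$h\in\ell^1$ with $\sum_kh_k=0$, where the norm is formed with $\beta/2$ in place
of $\beta$.
\end{proposition}

\begin{proof}
Write $\eta'=\eta/2$ and $\beta'=\beta/2=\eta'/50$. Averaging \eqref{eq:drift} gives
$K_\mu V\le\frac56V+25$. By pairing the positive with the negative part of $h$, it
suffices to treat $h=\delta_k-\delta_{k'}$ with $k\ne k'$. Its norm is
$2+\beta'S$, where $S=V(k)+V(k')$.

If $S\le600$, the two rows of $K_\mu\ge\frac12K_\pi$ share mass at least $\eta'$.
Thus
\[
 \|hK_\mu\|_V\le2-2\eta'+\beta'(\tfrac56S+50)=2-\eta'+\tfrac56\beta'S .
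\]
If $S>600$, then $\|hK_\mu\|_V\le2+\frac{11}{12}\beta'S$, while
$\beta'S/(2+\beta'S)\ge6\eta'/7$. In both cases, the norm shrinks at least by the
factor $1-\eta'/14$.
\end{proof}

From now on, $\|\cdot\|_V$ is the norm of Proposition~\ref{prop:contr}.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $L\ge1$. Project $X_0$ onto $[\lfloor m-L\rfloor\vee0,\lceil m+L\rceil]$, and
restore the mean $m$ by mixing with a point mass at one endpoint. The second step
is stochastically monotone, so its cost in $W$ equals the change of the mean. The
resulting law $\tilde p(0)$ therefore satisfies $\Var\tilde p(0)\le4L^2$ and, by
Proposition~\ref{prop:lin},
\begin{equation}\label{eq:trunc}
 W(p(t),\tilde p(t))\le W(p(0),\tilde p(0))\le2\,\EE(|X_0-m|-L)_+ .
\end{equation}

Let $g>0$ and $L=\sigma e^{t/24}$. By \eqref{eq:vart},
$\Var\tilde p(\tau)\le88\sigma^2$ for all $\tau\ge t/2$. For such $\tau$, let
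$h(\tau)=F(\tilde p(\tau))-F(\pi)$. Its $k$-th entry is bounded in modulus by the
mass that $\tilde p(\tau)+\pi$ gives to $\{i:|i-m|\ge|k-m|\}$. Summation over $k$
and the variance bounds yield $\|h(\tau)\|_V\le C\sigma$. Now apply
Proposition~\ref{prop:contr} and \eqref{eq:gron} from time $t/2$ on (rounded up in
discrete time). This gives $W(\tilde p(t),\pi)\le C\sigma e^{-cgt}$, and
\eqref{eq:global} follows.

If $g=0$, then $q=0$, so $\tilde p(t)$ stays supported in a fixed finite interval.
By (A), $W(\tilde p(t),\pi)\to0$, and we let $L\to\infty$ in \eqref{eq:trunc}.

Finally, let $\EE X_0=\infty$. Compare $p(t)$ with the solution started from the
law of $X_0\wedge n$, whose mean $m_n$ tends to infinity. Order preservation gives
$\limsup_tp_k(t)\le\sum_{i\le k}\pi_i^{(q,m_n)}$. The right side tends to $0$, by
(B) if $q=1$, and because the variances are bounded if $q<1$.
\end{proof}

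\section{The spectral gap}\label{sec:gap}

For $0<s\le1$, let $B_s$ be the Banach space of complex sequences $h$ with
$\sum_kh_k=0$ and $\|h\|_{(s)}=\sum_k(1+k)^s|h_k|<\infty$. For $p$ with mean $m$,
the vector $F(p)-F(\pi)$ lies in $B_s$ exactly when $p$ has a finite moment of
order $1+s$. By Proposition~\ref{prop:lin}, $h\mapsto hK_\pi$ is the linearization
of $\R$ at $\pi$. With $\Sigma$ its spectrum on $B_1$, the \emph{spectral gap} is
\[
 \gamma=\gamma(q,m)=\begin{cases}1-\max_{z\in\Sigma}|z|&\text{in discrete time,}\\
 1-\max_{z\in\Sigma}\operatorname{Re}z&\text{in continuous time.}\end{cases}
\]
Accordingly, let $P=K_\pi$ or $P=e^{K_\pi-1}$. Its spectral radius on $B_1$ is
$e_\gamma(1)$.

\begin{theorem}\label{thm:gap}
Let $g>0$. Then $\gamma\le\frac13$ and, with absolute constants,
\[
 c\,\bigl(\sqrt q+\dist(m,\NN)\bigr)\le\gamma(q,m)\le C\,\bigl(\sqrt q+\dist(m,\NN)\bigr).
\]
One has $\gamma(1,m)=\frac13$ and $\gamma(0,m)=\frac13\dist(m,\NN)$. If $n\in\NN$
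is nearest to $m$, then, uniformly in $n$,
\begin{equation}\label{eq:gap}
 \gamma(q,m)=\frac13\sqrt{(m-n)^2+\frac{12\,qn}{n+1}}+O(g^2).
\end{equation}
\end{theorem}

We first need the behavior of the kernels for long sequences.

\begin{lemma}\label{lem:ess}
Let $0<s\le1$ and $V_s(k)=(1+k)^s$. Then $K_\ell V_s\le(1+\ell)^sV_s$, and
\[
 \lim_{k\to\infty}\frac{K_\mu V_s(k)}{V_s(k)}=\frac2{s+2},
\]
uniformly over all $\mu$ with mean $m$. The essential spectral radius of $P$ on
$B_s$ is at most $e_{s/(s+2)}(1)$.
\end{lemma}

\begin{proof}
The law $K_\ell(k,\cdot)$ lives on $[0,k+\ell]$. This gives the first bound, and
also $K_\ell V_s(k)/V_s(k)\le1+(\ell/(1+k))^s$. So the terms with $\ell>L$
contribute at most $m/L+(m/(1+k))^s$ to the ratio. For fixed $\ell$, \eqref{eq:K}
shows that $K_\ell(k,\cdot)$, scaled by $1/k$, tends to the density $2x$ on
$[0,1]$, whose $s$-th moment is $2/(s+2)$. The limit follows.

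For $\kappa<s/(s+2)$, deleting finitely many rows of $K_\pi$ thus leaves an
operator of norm at most $1-\kappa$ on the weighted $\ell^1$ space. Hence $P$ is a
compact perturbation of an operator of norm at most $e_\kappa(1)$. Passing to the
invariant hyperplane $B_s$ does not change the essential spectral radius.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Proposition~\ref{prop:contr} with $p=\pi$ gives $\gamma\ge cg$. By
Lemma~\ref{lem:ess} and induction, $K_\pi^NV_1(k)/V_1(k)\to(2/3)^N$ as
$k\to\infty$. Testing $P^t$ on $\delta_k-\delta_0$ shows that its norm on $B_1$ is
at least $e_{1/3}(t)$. Hence $\gamma\le\frac13$.

\smallskip\emph{The case $q=1$.}
Here $X_{k\ell}$ is a sum of independent uniform variables on $\{0,\dots,k\}$ and
$\{0,\dots,\ell\}$. So $K_\pi(k,\cdot)$ is the convolution of $K_0(k,\cdot)$ with a
law that does not depend on $k$. By \eqref{eq:K},
$K_0(k,j)=\frac{2(j+1)}{(k+1)(k+2)}$ for $j\le k$. This is a binomial law with $k$
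trials whose success probability has density $2x$, and thus mean $\frac23$.
Therefore $f\mapsto K_\pi f$ reduces Lipschitz constants by the factor $\frac23$.
Pairing an eigenvector in $B_1$ with Lipschitz functions shows that its eigenvalue
has modulus at most $\frac23$. With Lemma~\ref{lem:ess}, we get $\gamma=\frac13$.

\smallskip\emph{The case $q=0$.}
Write $K_\ell^0$ for the kernels at $q=0$. By \eqref{eq:K},
\begin{equation}\label{eq:K0}
\begin{aligned}
 &K^0_\ell(k,\cdot)\text{ lives on }[\ell,k],\text{ with mean }\ell+\tfrac23(k-\ell),
 &&\text{if }k\ge\ell,\\
 &K^0_\ell(k,\cdot)\text{ lives on }[k,\ell-1],\text{ with mean }\ell-1-\tfrac23(\ell-1-k),
 &&\text{if }k<\ell .
\end{aligned}
\end{equation}
Let $m=i+\vartheta$ with $i\in\NN_0$ and $0<\vartheta<1$, so that
$K_\pi=(1-\vartheta)K^0_i+\vartheta K^0_{i+1}$. The state $i$ is absorbing. The
sum $\sum_jK_\pi(k,j)|j-i|$ equals $\frac23|k-i|+\frac\vartheta3$ for $k>i$, and
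$\frac23|k-i|+\frac{1-\vartheta}3$ for $k<i$. In the equivalent norm
$\sum_k|k-i||h_k|$ on $B_1$, the norm of $K_\pi$ is thus at most
$1-\frac13\dist(m,\NN)$. This value is attained as an eigenvalue, since
\begin{equation}\label{eq:eig}
 \delta_{i+1}-\delta_i\qquad\text{and, if }i\ge1,\qquad\delta_i-\delta_{i-1}
\end{equation}
are eigenvectors with eigenvalues $\frac{2+\vartheta}3$ and $\frac{3-\vartheta}3$.

\smallskip\emph{Small $g$.}
It remains to prove \eqref{eq:gap} for $g$ below an absolute constant. Together
with $\gamma\le\frac13$, this also gives $\gamma\le Cg$. Put
\[
 u(k)=\dist(k,\{n-1,n\}),\qquad S(h)=\sum_{k\ge n}h_k,\qquad\chi=\delta_n-\delta_{n-1}.
\]
Give $B_1$ the norm $|S(h)|+\sum_ku(k)|h_k|$. It is equivalent to
$\sum_k(1+|k-n|)|h_k|$, with absolute constants. By \eqref{eq:K0}, the operator
$K_n^0$ fixes $\chi$, preserves $S$, and has norm at most $\frac23$ on $\ker S$.

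We claim that $\|K_\pi-K_n^0\|=O(g)$. By \eqref{eq:drift},
$\|K_\ell\|=O(1+|\ell-n|)$, so Lemma~\ref{lem:small} gives $\|K_\pi-K_n\|=O(g)$.
Since $A_a$ and $\alpha_a$ are $O(q)$, \eqref{eq:K} gives
$K_\ell(k,j)-K_\ell^0(k,j)=O(q/(D+1))$ for $j\in I$. At distance $d\ge1$ from $I$,
this difference lies in $[0,2q^d]$. Hence $\|K_n-K_n^0\|=O(q)$, which proves the
claim.

We apply first order perturbation theory for a simple isolated eigenvalue
\cite[Chs.~II and VII]{Kato}. All constants are absolute, because the resolvent of
$K_n^0$ is bounded by an absolute constant on
$\{|z|\ge\frac34,\ |z-1|\ge\frac18\}$. It follows that $\Sigma$ consists of a part
inside $\{|z|<\frac34\}$ and one simple eigenvalue $z=S(\chi K_\pi)+O(g^2)$. This
eigenvalue is real, so $\gamma=1-z$ for both dynamics. Now
\[
 1-S(\chi K_\ell^0)=\sum_{j<n}K^0_\ell(n,j)+\sum_{j\ge n}K^0_\ell(n-1,j)
\]
equals $0$ for $\ell=n$ and $\frac13$ for $\ell=n\pm1$. Therefore
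$\gamma=\frac13(\pi_{n-1}+\pi_{n+1})+O(g^2)$, and Lemma~\ref{lem:small} gives
\eqref{eq:gap}.
\end{proof}

\section{Rates of convergence}\label{sec:rates}

From here on, constants may depend on the parameters and on the initial condition.
For $p=p(0)$ with mean $m$, define its \emph{moment index} and its \emph{rate} by
\[
 r(p)=\sup\{r:\EE X_0^r<\infty\},\qquad
 \kappa(p)=\sup\bigl\{\kappa\in[0,1):\|p(t)-\pi\|_1=O(e_\kappa(t))\bigr\}.
\]

\begin{theorem}\label{thm:rate}
Let $g>0$. For every $p$ with mean $m$ and $r=r(p)\in[1,\infty]$,
\begin{equation}\label{eq:rate}
 \min\Bigl\{\gamma,\frac{r-1}{r+1}\Bigr\}\le\kappa(p)\le\frac{r-1}{r+1},
\end{equation}
where the fraction is $1$ for $r=\infty$. Some $p$ with mean $m$ and finite
variance has $\kappa(p)=\gamma$.
\end{theorem}

Thus convergence is exponential if and only if $r(p)>1$, and the rate is exactly
$\frac{r-1}{r+1}$ as long as this does not exceed $\gamma$. For $1\le r\le2$, the
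worst rate among initial conditions with a finite $r$-th moment is
$\min\{\gamma,\frac{r-1}{r+1}\}$.

We need two lemmas. The first is a variant of Perron's theorem on asymptotically
autonomous recursions, compare \cite{Pit}. The second says that long sequences
cannot disappear too quickly.

\begin{lemma}\label{lem:perron}
Let $P_t\to P$ in the operator norm of a complex Banach space, let $\rho$ be the
spectral radius of $P$, and let $h_{t+1}=h_tP_t$. Then
$\limsup_t\|h_t\|^{1/t}\le\rho$.

Suppose that the essential spectral radius of $P$ is less than $\rho$. Let $Q$ be
the spectral projection for $\{|z|=\rho\}$, and let $hQ\ne0$. There is an $\eps>0$,
depending only on $P$ and $h$, such that $\|h_t\|^{1/t}\to\rho$ whenever $h_0$ is a
non-zero multiple of $h$ and $\sup_t\|P_t-P\|\le\eps$.
\end{lemma}

\begin{proof}
For the first claim, use equivalent norms in which $\|P\|$ is arbitrarily close to
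$\rho$. For the second, choose $\rho'<\rho''<\rho$ and an equivalent norm with
$\|xP\|\le\rho'\|x\|$ on the kernel of $Q$ and $\|xP\|\ge\rho''\|x\|$ on its range.
Take $M\ge1$ so that $h$ lies in the cone $\{\|x-xQ\|\le M\|xQ\|\}$. For small
$\eps$, each $P_t$ maps non-zero elements of this cone to non-zero elements of it.
Hence $h_tQ\ne0$ and $h_{t+1}Q=h_tQP+o(\|h_tQ\|)$. On the range of $Q$, the inverse
of $P$ has spectral radius $1/\rho$. Another change of norm gives
$\liminf_t\|h_tQ\|^{1/t}\ge\rho$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\Pi_N$ be a product of $N$ independent uniform variables on $[0,1]$. Let $Y_N$
be binomial with $X_0$ trials and success probability $\Pi_N$. Take $X_0$, $N_t$
and the uniform variables to be independent. Then, for integers $j\ge L>m$,
\[
 F_j(p(t))\ge\EE\bigl[\,2^{N_t}(1-m/L)^{N_t};\ Y_{N_t}>j\,\bigr].
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:lin} with the fixed point $p'=\delta_0$, so that $\mu$
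has mean $m/2$. By \eqref{eq:K} and \eqref{eq:alpha},
$K_\ell(k,j)\ge\frac{2(j+1-\ell)}{(k+1)(k+2)}$ for $j\le k$; this is trivial if
$\ell>j$. Hence $K_\mu(k,j)\ge(1-m/L)K_0(k,j)$ for $j\ge L$. As $K_0(k,j)=0$ for
$k<j$, the resulting inequalities involve only entries with index at least $L$.
Iterating them, via \eqref{eq:duh} in continuous time, gives
\[
 F_j(p(t))\ge\EE\bigl[(1-m/L)^{N_t}\bigl(F(p(0))K_0^{N_t}\bigr)_j\bigr].
\]
Summation by parts gives $(F(p)K_0)_j=2\sum_kp_k\PP(X_{k0}>j)$. The variable
$X_{k0}$ is uniform on $\{0,\dots,k\}$, hence binomial with a uniform success
probability. So $(F(p(0))K_0^N)_j=2^N\PP(Y_N>j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
\emph{Lower bound.} Let $0<s\le1$ and $\EE X_0^{1+s}<\infty$. We first show that the
spectral radius $\rho_s$ of $P$ on $B_s$ satisfies
\[
 \rho_s\le\max\{e_\gamma(1),\,e_{s/(s+2)}(1)\}.
\]
Suppose that $\rho_s$ exceeds the second number. By Lemma~\ref{lem:ess}, the
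spectral projection $Q$ for $\{|z|=\rho_s\}$ has finite, non-zero rank. As $B_1$ is
dense in $B_s$, some $h\in B_1$ has $hQ\ne0$. Then
$\|hQP^t\|_{(s)}\le C\|hP^t\|_{(1)}$ implies $\rho_s\le e_\gamma(1)$.

Let $h(t)=F(p(t))-F(\pi)$ and $\mu(t)=\frac12(p(t)+\pi)$. For integer $t$, we have
$h(t+1)=h(t)P_t$. Here $P_t=K_{\mu(t)}$ in discrete time, and $P_t$ is the
propagator of \eqref{eq:duh} over $[t,t+1]$ in continuous time. Since $p(t)$ and
$\pi$ have equal mass and mean, Lemma~\ref{lem:ess} gives, on $B_s$,
\begin{equation}\label{eq:close}
 \|K_{\mu(t)}-K_\pi\|\le\sum_\ell(1+\ell)\bigl(\pi_\ell-p_\ell(t)\bigr)_+
 \le\sum_\ell(1+\ell)\min\{\pi_\ell,\,2W(p(t),\pi)\}.
\end{equation}
So $P_t\to P$ by Theorem~\ref{thm:global}. As $W(p(t),\pi)\le\|h(t)\|_{(s)}$ and
$W(p(t),\pi)$ is monotone in $t$, Lemma~\ref{lem:perron} gives
$\kappa(p)\ge\min\{\gamma,\frac s{s+2}\}$. Let $s\uparrow\min\{r-1,1\}$ and recall
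that $\gamma\le\frac13$.

\smallskip\emph{Upper bound.} Suppose that $\|p(t)-\pi\|_1=O(e_\kappa(t))$ with
$0<\kappa<1$, and define $r'$ by $1-\kappa=\frac2{r'+1}$. We must show
$r(p)\ge r'$. For a large integer $t$, put $N=t$ in discrete time and
$N=\lfloor(1-\kappa)t\rfloor$ in continuous time. Let $y=N/(r'+1)$. By Stirling's
formula,
\[
 \PP(N_t=N)(1-\kappa)^N=e_\kappa(t)\,e^{o(t)},\qquad
 \PP(\Pi_N\ge e^{-y})\ge e^{-y}\frac{y^N}{N!}=\frac{e^{r'y+o(t)}}{(r'+1)^N}.
\]
Take $L=t^2$. Given $X_0\ge2Le^y$ and $\Pi_N\ge e^{-y}$, the event $Y_N>L$ has
probability at least $\frac12$, by Chebyshev's inequality. Lemma~\ref{lem:lower}
yields
\[
 F_L(p(t))\ge e_\kappa(t)\,e^{r'y+o(t)}\,\PP(X_0\ge2t^2e^y).
\]
The left side is $O(e_\kappa(t))$, because $F_L(\pi)=O(e^{-ct^2})$. Since $y/t$
tends to a positive constant, we conclude that $\PP(X_0\ge x)\le x^{-r'+o(1)}$ as
$x\to\infty$. Thus $r(p)\ge r'$.

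\smallskip\emph{Attainment of $\gamma$.} If $\gamma=\frac13$, take any $p$ with mean
$m$, finite variance and $r(p)=2$. If $\gamma<\frac13$, the second part of
Lemma~\ref{lem:perron} applies on $B_1$. We choose a real, finitely supported
$h\in B_1$ with $hQ\ne0$, such that $F(p)=F(\pi)+\eps h$ defines a probability
vector $p$ for all small $\eps>0$. For $q>0$, this is possible because such $h$ span
a dense subspace and $\pi$ is strictly positive. For $q=0$, take the leading
eigenvector in \eqref{eq:eig}; then $p-\pi$ is negative only at a point of the
support of $\pi$.

By \eqref{eq:close} and the monotonicity of $W$, $\sup_t\|P_t-P\|\to0$ as
$\eps\to0$. So $\|h(t)\|_{(1)}^{1/t}\to e_\gamma(1)$ along the integers, if $\eps$
is small. The uniform exponential decay in (C) gives
$\|h(t)\|_{(1)}\le Ct^4\|p(t)-\pi\|_1+O(e^{-ct^2})$. Hence $\kappa(p)\le\gamma$.
\end{proof}

If $r(p)=1$, the speed is set by the units that initially lie in sequences longer
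than about $e^{t/2}$. The constant $\frac12$ comes from size biasing, as does the
cutoff time of the linear exchange models in \cite{CQS}.

\begin{theorem}\label{thm:slow}
Let $g>0$, let $p(0)$ have mean $m$, and put $\Lambda(x)=\EE(X_0-x)_+$. For
$0<\xi<\frac12<\zeta$, there is an $\eps>0$ with
\[
 2\Lambda(e^{\zeta t})-O(e^{-\eps t})\le W(p(t),\pi)\le2\Lambda(e^{\xi t})+O(e^{-\eps t}).
\]
For instance, $\Lambda(x)\sim(\log x)^{-\omega}$ with $\omega>0$ implies
$W(p(t),\pi)\sim2\,(2/t)^\omega$.
\end{theorem}

\begin{proof}
Let $t$ be large, and use $\tilde p$ from \eqref{eq:trunc} with $L=e^{\xi t}$. Then
$W(p(t),\tilde p(t))\le2\Lambda(L)$. Choose $\xi'\in(\xi,\frac12)$, and $s\in(0,1]$
so small that $\kappa=\xi's<\frac s{s+2}$. The vector $h=F(\tilde p)-F(\pi)$ has
$\|h(0)\|_{(s)}=O(L^s)$. By Lemma~\ref{lem:ess} and $|h_k|\le1$, the hypothesis of
\eqref{eq:gron} holds for $\|\cdot\|_{(s)}$, with $B$ independent of $t$. So
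$\|h(\tau)\|_{(s)}=O(1)$ at time $\tau=\lceil\xi t/\xi'\rceil$. In other words, the
moment of order $1+s$ of $\tilde p(\tau)$ is bounded uniformly in $t$. Applying
\eqref{eq:global} over the remaining time $t-\tau$ gives
$W(\tilde p(t),\pi)=O(e^{-\eps t})$.

For the lower bound, choose $\zeta'\in(\frac12,\zeta)$ and
$L=\lfloor e^{(\zeta-\zeta')t}\rfloor$. As the means agree,
$W(p(t),\pi)\ge2\sum_{j\ge L}\bigl(F_j(p(t))-F_j(\pi)\bigr)$, and the contribution
of $\pi$ is $O(e^{-cL})$. Let $\Pi'_N$ be a product of $N$ independent variables
with density $2x$ on $[0,1]$. Lemma~\ref{lem:lower} and Jensen's inequality give
\begin{align*}
 \sum_{j\ge L}F_j(p(t))&\ge\EE\bigl[2^{N_t}(1-m/L)^{N_t}(X_0\Pi_{N_t}-L)_+\bigr]
 =\EE\bigl[(1-m/L)^{N_t}\Lambda(L/\Pi'_{N_t})\bigr]\\
 &\ge\Lambda(e^{\zeta t})\bigl(1-mt/L-\PP(\Pi'_{N_t}<e^{-\zeta't})\bigr).
\end{align*}
Finally, $\EE(\Pi'_{N_t})^{-\lambda}\le e^{\lambda t/(2-\lambda)}$ for
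$0<\lambda<2$. Markov's inequality with small $\lambda$ shows that the last
probability is exponentially small.
\end{proof}

At the critical parameters, the leading term does not depend on the initial
condition.

\begin{theorem}\label{thm:crit}
Let $q=0$ and $m=n\in\NN$. If $p(0)\ne\delta_n$ and $r(p(0))>1$, then
$t\,\|p(t)-\delta_n\|_1\to12$.
\end{theorem}

\begin{proof}
Choose $s\in(0,1]$ with $\EE X_0^{1+s}<\infty$. For $p=p(t)$ and $X$ with law $p$,
put
\[
 h=F(p)-F(\delta_n),\qquad w=\|h\|_1=\EE|X-n|,\qquad H=\sum_ku(k)^s|h_k|,
\]
where again $u(k)=\dist(k,\{n-1,n\})$. We have $|h_k|=\PP(X>k)$ for $k\ge n$ and
$|h_k|=\PP(X\le k)$ for $k<n$. Hence both $\EE(|X-n|-1)_+$ and $\EE(|X-n|-1)_+^s$
are at most $H$.

By \eqref{eq:K0}, $K_\ell u^s\le u^s+(|\ell-n|-1)_+^s$, and Jensen's inequality
gives $K_nu^s\le(2/3)^su^s$. Since $\mu=\frac12(p+\delta_n)$ has $\mu_n\ge\frac12$,
\[
 \sum_ju(j)^s\,|(hK_\mu)_j|\le\Bigl(\frac{1+(2/3)^s}2+w\Bigr)H .
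\]
Theorem~\ref{thm:global} gives $w\to0$, so $H$ decays exponentially by
\eqref{eq:gron}.

Next, $w=2\,\EE(X-n)_+$ and $w/2-2H\le p_{n\pm1}\le w/2$. By \eqref{eq:J}, the
increment (or derivative) of $w$ is $-w^2/6+O(wH)$. Also, $w$ never vanishes, since
$p_k(t+1)\ge p_k(t)^2$ in discrete time and $p_k(t)\ge e^{-t}p_k(0)$ in continuous
time. The increment (or derivative) of $1/w$ is therefore $\frac16+o(1)+O(H)/w$. As
$H$ is summable, Gronwall's inequality gives $1/w=O(t)$. Then $H/w\to0$, and so
$w\sim6/t$. It remains to note that $\|p-\delta_n\|_1=2(1-p_n)=2w+O(H)$.
\end{proof}

\section{Equilibrium tails for intermediate parameters}\label{sec:tail}

The fixed point has finite support for $q=0$ and a tail of geometric type for
$q=1$. In between, (C) provides an exponential upper bound, which we now replace by
the exact order. Let $E_0=1$ and $E_{j+1}=e^{E_j}$, and put
$\log^*n=\min\{j:n\le E_j\}$.

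\begin{theorem}\label{thm:tail}
For $0<q<1$ and $m>0$, one has $\pi_n=q^{\,n\log^*n+O(n)}$ as $n\to\infty$. In
particular, the generating function of $\pi$ is entire.
\end{theorem}

Put $\theta=\log(1/q)$ and $G(\lambda)=\sum_k\pi_ke^{\lambda k}$. By (C), we can fix
$\lambda_0>0$ with $G(\lambda_0)<\infty$. The next lemma raises the exponent by
almost $\theta$, at the price of one exponentiation.

\begin{lemma}\label{lem:boot}
There is a $C_0\ge1$ with the following property. Let $\lambda\ge\lambda_0$ with
$G(\lambda)<\infty$, and let $0<\eps\le\eps_0:=\min\{1,\lambda_0,\theta\}$. Put
$\lambda'=\lambda+\theta-\eps$ and $L=C_0\,\eps^{-2}G(\lambda)$. Then
$G(\lambda')\le Le^{\lambda'L}$.
\end{lemma}

\begin{proof}
Let $f(i)=\exp\bigl(\lambda'(i\wedge n)+\lambda_0(i-n)_+\bigr)$ for some $n$. This
function is $\pi$-integrable. It satisfies $f(\ell-d)\le e^{-\lambda_0d}f(\ell)$ and
$f(\ell+d)\le e^{\lambda'd}f(\ell)$. For $k\le\ell$, we have
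$(k+1)(\ell-k+1)\ge\ell+1$, and so
\begin{align*}
 \EE f(X_{k\ell})&\le\frac{f(\ell)}{\ell-k+1}
 \Bigl(\frac1{1-e^{-\lambda_0}}+\sum_{d=1}^ke^{(\lambda-\eps)d}\Bigr)\\
 &\le C\,\frac{f(\ell)}{\ell+1}(k+1)^2e^{(\lambda-\eps)k}
 \le\frac{C_0}{4\eps^2}\,e^{\lambda k}\,\frac{f(\ell)}{\ell+1},
\end{align*}
with $C_0$ depending on $\lambda_0$ only. The equation $\pi=\R(\pi)$ now gives
\[
 \sum_\ell\pi_\ell f(\ell)\le\sum_\ell\pi_\ell f(\ell)\frac{L}{2(\ell+1)}
 \le\frac12\sum_\ell\pi_\ell f(\ell)+\frac L2e^{\lambda'L},
\]
where we split the sum at $\ell+1=L$. Rearrange and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Apply Lemma~\ref{lem:boot} repeatedly, with $\eps_j=2^{-j}\eps_0$,
$\lambda_{j+1}=\lambda_j+\theta-\eps_j$ and $L_j=C_0\eps_j^{-2}G(\lambda_j)$. Then
$\lambda_j=j\theta+O(1)$, $L_j\ge4^j$ and
$L_{j+1}\le4L_j^2e^{\lambda_{j+1}L_j}$. So $L_{j+1}^2\le\exp(L_j^2)$ for large $j$.
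Hence there is a $j_0$ with $G(\lambda_j)\le L_j^2\le E_{j+j_0}$ for all $j$. For
large $n$, take $j=\log^*n-j_0-1$. Then $G(\lambda_j)<n$, and
\[
 \pi_n\le n\,e^{-\lambda_jn}=\exp\bigl(-\theta n\log^*n+O(n)\bigr).
\]

For the converse, put $c_n=-\log\pi_n$, which is finite by (C). If
$1\le k\le\ell$, then \eqref{eq:alpha} gives
$\PP(X_{k\ell}=k+\ell)=q^k/((k+1)Z)\ge q^k/(k+\ell)^2$. Thus
\begin{equation}\label{eq:sub}
 c_{k+\ell}\le c_k+c_\ell+\theta k+2\log(k+\ell).
\end{equation}
Let $n_j=\lceil E_j^2\rceil$ and $M_j=\max_{1\le n\le2n_j}c_n/n$. For
$2n_j<n\le2n_{j+1}$, write $n=\ell+in_j$ with $n_j\le\ell<2n_j$, and apply
\eqref{eq:sub} $i$ times with $k=n_j$. This gives
\[
 M_{j+1}\le M_j+\theta+\frac{2\log(2n_{j+1})}{n_j}=M_j+\theta+O(1/E_j).
\]
The errors are summable, so $M_j\le j\theta+O(1)$. With $j=\log^*n$, we obtain
$c_n\le\theta n\log^*n+O(n)$.
\end{proof}

\section{Concluding remarks}

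Two mechanisms limit the speed of the UC dynamics. Very long sequences have to be
broken up, which happens at a rate that depends on the initial tail but not on $q$
or $m$. The bulk of the population relaxes at the rate $\gamma$, which is small
only if overhangs are rare and $m$ is close to a positive integer. For $m=n\in\NN$,
the relaxation time $1/\gamma$ is asymptotic to $\sqrt{3(n+1)/(4nq)}$ as $q\to0$,
and the $12/t$ law takes over at $q=0$.

We have no closed formula for $\gamma$ when $0<q<1$. Also, when
$\frac{r-1}{r+1}>\gamma$, Theorem~\ref{thm:rate} identifies the worst rate, but does
not say which particular initial conditions converge faster.

\end{document}
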